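\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\core}{sf}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark-nonum}{Remark}

\begin{document}

\title[An absolute bound on the number of squares \ldots]{An absolute bound on the number of squares and higher powers in binary recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
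We show that the number of squares in a non-degenerate binary recurrence sequence
of rational numbers is at most an explicit absolute constant. The same constant
works for $q$-th powers and, under necessary coprimality conditions, for all
perfect powers together. The proofs rest on the recent height bound for rational
points on plane curves of Alp\"{o}ge, Anonymous and Claude.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Peth\H{o} \cite{Pe} and Shorey and Stewart \cite{SS} proved that, under natural
hypotheses, a binary recurrence sequence contains only finitely many perfect
powers. Their bounds depend on the sequence. The powers are known completely for
the Fibonacci and Lucas numbers \cite{BMS}. Absolute bounds on the number of
squares are known for some families, such as Lucas sequences with odd parameters
\cite{RM} and the sequences attached to $aX^{4}-bY^{2}=1$ \cite{Akh} or to
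$X^{2}+D=p^{n}$ with $p$ prime \cite{Beu}.

In these families either the initial terms are small or few primes are involved.
In this paper we obtain a bound that depends neither on the recurrence, nor on
the initial terms, nor on the exponent.

\subsection{Notation}
\label{subsect:notation}

By a binary recurrence sequence we mean a sequence $(u_{n})_{n \in \bbZ}$ of
rational numbers satisfying
\[
u_{n+1}=Pu_{n}-Qu_{n-1},
\]
where $P,Q \in \bbQ$ and $Q \neq 0$. Let $\omega_{1}$ and $\omega_{2}$ be the roots
of $t^{2}-Pt+Q$. The sequence is \emph{non-degenerate} if $\omega_{1}/\omega_{2}$
is not a root of unity and $u_{n}=c_{1}\omega_{1}^{n}+c_{2}\omega_{2}^{n}$ with
$c_{1}c_{2} \neq 0$.

For a squarefree integer $d$, possibly negative or equal to $1$, put
$\bbA=\bbQ[t]/(t^{2}-d)$ and let $\sqrt{d}$ be the class of $t$. We write
$\xi \in \bbA$ as $\xi=x(\xi)+y(\xi)\sqrt{d}$ and put
$\overline{\xi}=x(\xi)-y(\xi)\sqrt{d}$. Two elements of the unit group
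$\bbA^{\times}$ are \emph{proportional} if their quotient is rational. A
\emph{class} is a coset of $\bbQ^{\times}$ in $\bbA^{\times}$.

We use $h$ for the absolute logarithmic Weil height and $\core(n)$ for the
squarefree part of $n$. Both $0$ and $1$ count as perfect powers. Throughout,
\[
C=10^{10^{37}}.
\]

\subsection{Conjectures}

Let $D$ be a positive non-square integer, let $\alpha=a+b^{2}\sqrt{D}$ with $a$
and $b$ positive integers, and let $\varepsilon>1$ be a unit of $\bbQ(\sqrt{D})$.
Voutier \cite{V1} made the following conjecture, together with a version having
$\varepsilon^{k}$ in place of $\varepsilon^{2k}$.

\begin{conjecture}[Voutier]
\label{conj:V}
The sequence $(y_{k})_{k \in \bbZ}$ defined by
$x_{k}+y_{k}\sqrt{D}=\alpha\varepsilon^{2k}$ takes at most four distinct values
that are squares of integers.
\end{conjecture}

He obtained the bound three when $b=1$ and the norm of $\alpha$ is minus a square
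\cite{V1}. For any negative norm he later obtained the bound nine, provided that
$b \leq 3$ or that $D$ is large in terms of $b$ and the norm \cite{V2}. He points
out in \cite{V2} that what is missing in general is a way to count the squares
that are small compared with the initial data.

To our knowledge, no absolute bound has been proved for all the sequences in
Conjecture~\ref{conj:V}. One would follow from uniform boundedness of rational
points on curves of genus two, which Caporaso, Harris and Mazur \cite{CHM}
derived from a conjecture of Lang.

\subsection{Results}

Our first result gives such a bound for every non-degenerate binary recurrence
sequence. Like all the results in this subsection, it relies on the theorem of
\cite{AAC} stated as Theorem~\ref{thm:AAC} below.

\begin{theorem}
\label{thm:fixed-q}
Let $(u_{n})$ be a non-degenerate binary recurrence sequence and let $q \geq 2$.
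There are at most $C$ integers $n$ for which $u_{n}$ is the $q$-th power of a
rational number.
\end{theorem}

Thus both versions of Conjecture~\ref{conj:V} hold with four replaced by $C$. We
do not prove the conjectured value four, and our method is far from reaching it.

Since the sequence may be scaled, at most $C$ of its terms lie in any one square
class. Also, for all non-zero integers $a,b,c,k$ with $|k| \geq 2$ and each
$q \geq 2$, the generalised Ramanujan--Nagell equation
\[
aX^{q}+b=ck^{n}
\]
is soluble for at most $C$ values of $n$, however many prime factors $k$ has.

Next we let the exponent vary.

\begin{theorem}
\label{thm:all-q}
Let $(u_{n})$ be a non-degenerate binary recurrence sequence for which $P$, $Q$,
$u_{0}$ and $u_{1}$ are integers with $\gcd(P,Q)=\gcd(u_{0},u_{1})=1$.

\noindent
{\rm (a)} There are at most $C$ integers $n \geq 0$ for which $|u_{n}|$ is a
perfect power.

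\noindent
{\rm (b)} For all but at most $C$ integers $n \geq 0$, we have $u_{n} \neq 0$ and
\[
|\core(u_{n})|> \left( \frac{|u_{n}|}{\gcd(u_{n},u_{n+1})} \right)^{1/C}.
\]

\noindent
{\rm (c)} If $n \geq 0$ and $|u_{n}|$ is a perfect power, then
\[
n \leq C \left( 1+\frac{\log \max(|u_{0}|,|u_{1}|)}{\log \max(|\omega_{1}|,|\omega_{2}|)} \right).
\]
In particular, $n \leq C$ for Lucas sequences, where $u_{0}=0$ and $u_{1}=1$.
\end{theorem}

Theorem~\ref{thm:fixed-q} comes from the case $r=s=1$ of our most general result.

\begin{theorem}
\label{thm:main}
Let $\Gamma \subset \bbA^{\times}$ be a finitely generated group of rank $r$. Let
$\lambda_{1},\ldots,\lambda_{s} \in \bbA^{\times}$ be pairwise non-proportional,
where $s \geq 1$, and let $c \in \bbQ^{\times}$ and $q \geq 2$. The elements
$\gamma \in \Gamma$ for which
\begin{equation}
\label{eq:product}
c\, y(\lambda_{1}\gamma) \cdots y(\lambda_{s}\gamma)
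\end{equation}
is the $q$-th power of a rational number lie in at most $(Cs)^{r+3}$ classes.
\end{theorem}

With $r=1$, this covers sequences of arbitrarily large order, namely products of
$s$ non-proportional non-degenerate sequences having the same $P$ and $Q$. With
$d=1$, we get an analogue for powers of the bound of Beukers and Schlickewei
\cite{BS} for the unit equation.

\begin{corollary}
\label{cor:split}
Let $a,b \in \bbQ^{\times}$, let $q \geq 2$ and let
$\Gamma \subset (\bbQ^{\times})^{2}$ be finitely generated of rank $r$.

\noindent
{\rm (a)} The pairs $(v,w) \in \Gamma$ for which $av+bw$ is a $q$-th power in
$\bbQ$ have at most $C^{r+3}$ distinct ratios $v/w$.

\noindent
{\rm (b)} The same is true of the pairs $(v,w) \in \Gamma$ for which $av$ and $bw$
are coprime integers and $|av+bw|$ is a perfect power.

\noindent
{\rm (c)} Let $f \in \bbQ[t]$ have degree $s \geq 1$ and $s$ distinct non-zero
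rational roots. A finitely generated subgroup of $\bbQ^{\times}$ of rank $r$ has
at most $(Cs)^{r+3}$ elements $v$ for which $f(v)$ is a $q$-th power in $\bbQ$.
\end{corollary}

\subsection{Our method of proof}

The bound of \cite{AAC} for the height of a rational point is linear in the
height of the curve. If we split the index into residue classes in the classical
way, it bounds the index of a power, as in Theorem~\ref{thm:all-q}(c). This is
comparable to the use of the $abc$ conjecture by Ribenboim and Walsh \cite{RW}.
It leaves a range of indices whose length grows with the initial terms.

To treat that range, we let the sequence be the point and let the indices define
the curve. Six squares give a rational point on a curve of genus two. The height
of the curve is controlled by the differences of the six indices, while that of
the point is the size of the terms. So six squares cannot be close together. A
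packing argument, of the kind used in \cite{BS}, turns this gap principle into a
count. The idea of forming a curve from several nearby terms is due to Bombieri,
Granville and Pintz \cite{BGP}, who used it for squares in arithmetic
progressions. See \cite{Kr} for recent work on that problem using $abc$.

We count not only powers, but all terms that are powers up to a small factor.
This has two benefits. A $q$-th power with $q$ large is a square up to a small
factor, so only boundedly many exponents need to be considered. It also lets us
separate the factors of \eqref{eq:product} by an elementary descent, whose
exceptions we can count independently of $q$.

\subsection{Structure of this article}

Section~\ref{sect:dio} states the height bound and the consequence of it that we
use. Section~\ref{sect:lemmas} contains the lemmas about $\bbA^{\times}$,
including the gap principle. In Section~\ref{sect:prop} we count the elements
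that are nearly powers. The results above are deduced in
Section~\ref{sect:proofs}, and Section~\ref{sect:egs} gives examples.

\section{Heights of Rational Points on Curves}
\label{sect:dio}

The following is the only deep result that we need.

\begin{theorem}[Alp\"{o}ge, Anonymous and Claude \cite{AAC}]
\label{thm:AAC}
Let $G \in \bbQ[U,V]$ be absolutely irreducible of total degree at most $m$, and
let each of its coefficients have height at most $\eta$. Suppose that the curve
$G=0$ has geometric genus at least two and that $U$ is non-constant on it. Then
every $(u,v) \in \bbQ^{2}$ with $G(u,v)=0$ satisfies
\[
\max(h(u),h(v)) \leq (15m)^{2 \cdot 10^{9}}(1+\eta)+(15m)^{4 \cdot 10^{16}}.
\]
\end{theorem}

\begin{remark-nonum}
This result is very recent. We quote it in the form given in
\cite[Section~2.3]{Wu} and \cite[Section~2.1]{As}. The first of these uses it as a
theorem and the second lists it as an assumption. Both report that a Lean proof
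of it has been checked. We have not verified that proof ourselves. The numerical
values matter only for the size of $C$: any bound of the shape $\kappa(m)(1+\eta)$
gives our results with some absolute constant.
\end{remark-nonum}

For a prime $p$ and a non-zero integer $n$, put
\[
\delta_{p}(n)=\sum_{\ell \,:\, p \nmid v_{\ell}(n)} \log \ell,
\]
where $\ell$ runs over the primes. Thus $\delta_{p}(n)=0$ precisely when $|n|$ is
a $p$-th power, and $\delta_{2}(n)=\log|\core(n)|$. Clearly
$\delta_{p}(n) \leq \log|n|$ and
$\delta_{p}(nn') \leq \delta_{p}(n)+\delta_{p}(n')$. A prime divisor of $n$ that
is not counted in $\delta_{p}(n)$ divides $n$ at least $p$ times, so
\begin{equation}
\label{eq:delta2}
\delta_{2}(n) \leq \delta_{p}(n)+\frac{\log|n|}{p}.
\end{equation}
We also put
\[
\kappa_{p}=(45p)^{5 \cdot 10^{16}} \quad \text{and} \quad B_{p}=27p^{2}\kappa_{p}.
\]

\begin{lemma}
\label{lem:form}
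Let $p$ be a prime. Let $F \in \bbZ[U,V]$ be a binary form of degree $3p$, with no
repeated linear factor over $\bbC$, whose coefficients are at most $e^{\eta}$ in
absolute value. If $X$ and $Y$ are coprime integers with $F(X,Y) \neq 0$, then
\[
\log \max(|X|,|Y|) \leq \kappa_{p} \left( 1+\eta+\delta_{p}(F(X,Y)) \right).
\]
\end{lemma}

\begin{proof}
We may assume that $Y \neq 0$. Put $\delta=\delta_{p}(F(X,Y))$ and write
$F(X,Y)=az^{p}$ with $a,z \in \bbZ$ and $a$ free of $p$-th powers. Then
$\log|a| \leq (p-1)\delta$, and $(X/Y,z/Y^{3})$ lies on the curve
\[
aV^{p}=F(U,1).
\]
The polynomial $F(U,1)$ has at least $3p-1 \geq 5$ roots, all simple. So the curve
is absolutely irreducible by Eisenstein's criterion, and the map $U$, of degree
$p$, is totally ramified above each root. By the Riemann--Hurwitz formula, the
genus $g$ satisfies $2g-2 \geq -2p+5(p-1)>0$. Theorem~\ref{thm:AAC} with $m=3p$
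gives
\[
h(X/Y) \leq 2p(45p)^{4 \cdot 10^{16}}(1+\eta+\delta) \leq \kappa_{p}(1+\eta+\delta).
\qedhere
\]
\end{proof}

\section{Lemmas about $\bbA^{\times}$}
\label{sect:lemmas}

\subsection{Representation Lemma}

Each $\xi \in \bbA^{\times}$ is a positive rational multiple of a unique element
\[
\xi^{*}=X(\xi)+Y(\xi)\sqrt{d}
\]
with $X(\xi)$ and $Y(\xi)$ coprime integers. We put
\[
N(\xi)=X(\xi)^{2}-dY(\xi)^{2}, \quad
H(\xi)=\log \left( |X(\xi)|+|Y(\xi)|\sqrt{|d|} \right), \quad
\Delta=\log|8d|.
\]
Then $N(\xi) \neq 0$ and $\Delta>2$. The quantities $|Y(\xi)|$, $N(\xi)$ and
$H(\xi)$ depend only on the class of $\xi$, and $Y(\xi)=0$ only when $\xi$ is
rational. We have $\log|N(\xi)| \leq 2H(\xi)$ and
\begin{equation}
\label{eq:H-max}
0 \leq H(\xi)-\log\max(|X(\xi)|,|Y(\xi)|) \leq \Delta/2.
\end{equation}
The function $|x(\xi)|+|y(\xi)|\sqrt{|d|}$ is submultiplicative, and $\xi^{-1}$ is
proportional to $\overline{\xi}$. Hence
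\[
H(\xi\xi') \leq H(\xi)+H(\xi') \quad \text{and} \quad H(\xi^{-1})=H(\xi).
\]

\begin{lemma}
\label{lem:rep}
Let $\xi,\xi' \in \bbA^{\times}$ and put $\rho=\xi'/\xi$.

\noindent
{\rm (a)} There is a positive divisor $e$ of $N(\rho)$ such that
\[
eY(\xi')=Y(\rho)X(\xi)+X(\rho)Y(\xi).
\]

\noindent
{\rm (b)} Let $\ell$ be a prime dividing $Y(\xi)$. Then $\ell \nmid N(\xi)$. If
$\ell \mid Y(\xi')$, then $\ell \mid Y(\rho)$. If $\ell \mid N(\xi')$, then
$\ell \mid N(\rho)$.
\end{lemma}

\begin{proof}
(a) We have $\xi^{*}\rho^{*}=e(\xi')^{*}$ for some positive integer $e$.
Multiplying by the conjugate of $\rho^{*}$ shows that $e$ divides both coordinates
of $N(\rho)\xi^{*}$. So $e \mid N(\rho)$. Now compare coefficients of $\sqrt{d}$.

(b) Since $\ell \nmid X(\xi)$, we have $\ell \nmid N(\xi)$. The other two
statements follow from part~(a) and from $e^{2}N(\xi')=N(\xi)N(\rho)$.
\end{proof}

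\subsection{Lower bounds for heights and a covering lemma}

Fix a complex square root of $d$. Let $K$ be the field it generates and let
$\sigma:\bbA \to K$ be the resulting homomorphism. The map
$\theta(\xi)=\sigma(\xi)/\sigma(\overline{\xi})$ is a homomorphism
$\bbA^{\times} \to K^{\times}$ with kernel $\bbQ^{\times}$. We put
$\|\xi\|=h(\theta(\xi))$.

\begin{lemma}
\label{lem:norm}
{\rm (a)} We have $\|\xi\| \leq H(\xi) \leq \|\xi\|+\Delta/2$.

\noindent
{\rm (b)} There are at most six classes with $\|\xi\|=0$. For every other class,
$\|\xi\| \geq \Delta/14$.
\end{lemma}

\begin{proof}
(a) Let $\beta_{1}$ and $\beta_{2}$ be the images under $\sigma$ of $\xi^{*}$ and
its conjugate, and let $I$ be the ideal they generate in the ring of integers of
$K$. Then
\[
\|\xi\|=\log\max(|\beta_{1}|,|\beta_{2}|)-\frac{\log \operatorname{Norm}(I)}{[K:\bbQ]}.
\]
The first term lies between $H(\xi)-\log\sqrt{2}$ and $H(\xi)$. The ideal $I$
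contains $2X(\xi)$ and $2Y(\xi)\sigma(\sqrt{d})$, and hence $2\sigma(\sqrt{d})$.
So the quantity subtracted lies between $0$ and $\log(2\sqrt{|d|})$.

(b) The first statement holds because $K$ contains at most six roots of unity.
Suppose that $\theta=\theta(\xi)$ is not a root of unity. If $d=1$, then
$h(\theta) \geq \log 2=\Delta/3$.

Otherwise $\theta$ has norm $1$, so it is irrational and its minimal polynomial
over $\bbZ$ has the form $at^{2}+bt+a$ with $a \geq 1$. Its Mahler measure is
$M=a\max(|\theta|,|\theta|^{-1})=e^{2h(\theta)}$. We have $M \geq 2$, because
$|b| \geq 3$ when $a=1$. Since $d$ divides $b^{2}-4a^{2}$,
\[
8|d| \leq 8|b^{2}-4a^{2}|=8a^{2}|\theta-\theta^{-1}|^{2} \leq 32M^{2} \leq M^{7}.
\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:cover}
Let $\Gamma \subset \bbA^{\times}$ be finitely generated of rank $r$ and let
$\lambda \in \bbA^{\times}$. Let $\cS \subset \lambda\Gamma$ be a set of pairwise
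non-proportional elements with $H(\xi) \leq Z$.

\noindent
{\rm (a)} For each $\tau>0$, the set $\cS$ is a union of at most $(1+4Z/\tau)^{r}$
subsets, each of which has a member $\xi_{1}$ with $\|\xi/\xi_{1}\|<\tau$ for all
its members $\xi$.

\noindent
{\rm (b)} We have $|\cS| \leq 6(1+56Z/\Delta)^{r}$.
\end{lemma}

\begin{proof}
(a) By the product formula, $\|\xi\|$ is the $\ell^{1}$-norm of the vector
\[
\left( \frac{[K_{v}:\bbQ_{v}]}{2[K:\bbQ]} \log|\theta(\xi)|_{v} \right)_{v},
\]
where $v$ runs over the places of $K$. The vectors coming from $\cS$ lie in a real
affine space of dimension at most $r$, within distance $2Z$ of any one of them.
If some of them have mutual distances at least $\tau$, then the open balls of
radius $\tau/2$ about these are disjoint and lie in a ball of radius $2Z+\tau/2$.
Comparing volumes, there are at most $(1+4Z/\tau)^{r}$ of them. A maximal such
family provides the elements $\xi_{1}$.

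(b) Take $\tau=\Delta/14$ and use Lemma~\ref{lem:norm}(b).
\end{proof}

\subsection{Gap Principle}

\begin{lemma}
\label{lem:gap}
Let $p$ be a prime, $m=3p$ and $L \geq \Delta$. Suppose that
$\xi_{1},\ldots,\xi_{m} \in \bbA^{\times}$ are pairwise non-proportional and that,
for every $i$,
\[
Y(\xi_{i}) \neq 0, \quad \delta_{p}(Y(\xi_{i})) \leq L \quad \text{and} \quad
H(\xi_{i}/\xi_{1}) \leq L.
\]
Then $H(\xi_{1}) \leq B_{p}L$.
\end{lemma}

\begin{proof}
Put $\rho_{i}=\xi_{i}/\xi_{1}$ and
\[
F(U,V)=\prod_{i=1}^{m} \left( Y(\rho_{i})U+X(\rho_{i})V \right).
\]
The $\rho_{i}$ are pairwise non-proportional, so $F$ has no repeated factor. Its
coefficients are at most $e^{mL}$ in absolute value. By Lemma~\ref{lem:rep}(a),
\[
F(X(\xi_{1}),Y(\xi_{1}))=\prod_{i=1}^{m} e_{i}Y(\xi_{i}),
\]
where $\log e_{i} \leq \log|N(\rho_{i})| \leq 2L$. So this integer is non-zero
and its $\delta_{p}$ is at most $3mL$. Lemma~\ref{lem:form} and \eqref{eq:H-max}
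give
\[
H(\xi_{1}) \leq L/2+\kappa_{p}(1+4mL) \leq 3m^{2}\kappa_{p}L=B_{p}L. \qedhere
\]
\end{proof}

\subsection{An upper bound}

\begin{lemma}
\label{lem:upper}
Let $p$ be a prime, $m=3p$ and $L \geq \Delta$. Suppose that $\xi$ is proportional
to $\xi_{1}\zeta^{m}$, where $\xi_{1},\zeta \in \bbA^{\times}$, and that
\[
Y(\xi) \neq 0, \quad \delta_{p}(Y(\xi)) \leq L \quad \text{and} \quad H(\xi_{1}) \leq L.
\]
Then $H(\xi) \leq B_{p}L$.
\end{lemma}

\begin{proof}
Let $F(U,V)$ be the coefficient of $\sqrt{d}$ in $\xi_{1}^{*}(U+V\sqrt{d})^{m}$.
Over $\bbC$, it is a combination, with non-zero coefficients, of the $m$-th powers
of two independent linear forms. So it has no repeated factor. Its coefficients
are integers of absolute value at most
\[
e^{H(\xi_{1})} \left( 1+\sqrt{|d|} \right)^{m} \leq e^{(1+m/2)L}.
\]

We have $\xi_{1}^{*}(\zeta^{*})^{m}=g\xi^{*}$ for some non-zero integer $g$, and so
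$F(X(\zeta),Y(\zeta))=gY(\xi)$. Let $\ell$ be a prime not dividing $2dN(\xi_{1})$.
The ring $\bbF_{\ell}[t]/(t^{2}-d)$ has no non-zero nilpotent elements. In it,
$\xi_{1}^{*}$ is a unit and $\zeta^{*}$ is non-zero. Hence $\ell \nmid g$. It
follows that
\[
\delta_{p}(gY(\xi)) \leq L+\log|2dN(\xi_{1})| \leq 4L.
\]
By Lemma~\ref{lem:form} and \eqref{eq:H-max},
\[
H(\zeta) \leq L/2+\kappa_{p} \left( 1+(5+m/2)L \right) \leq 2m\kappa_{p}L.
\]
Therefore $H(\xi) \leq H(\xi_{1})+mH(\zeta) \leq 3m^{2}\kappa_{p}L=B_{p}L$.
\end{proof}

\section{Proposition~\ref{prop:near} and its proof}
\label{sect:prop}

Put $B=10^{10^{35}}$, so that $C=B^{100}$. We call $\xi \in \bbA^{\times}$ a
\emph{near-power} if $Y(\xi) \neq 0$ and $\delta_{q}(Y(\xi)) \leq H(\xi)/B$ for
some prime $q$.

\begin{proposition}
\label{prop:near}
Let $\Gamma \subset \bbA^{\times}$ be finitely generated of rank $r$ and let
$\lambda \in \bbA^{\times}$. The near-powers in $\lambda\Gamma$ lie in at most
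$B^{2r+3}$ classes.
\end{proposition}

\subsection{Prerequisites}

Put $q_{0}=10^{2 \cdot 10^{17}}$. From $B_{p} \leq (45p)^{6 \cdot 10^{16}}$, we get
\begin{equation}
\label{eq:constants}
8B_{2} \leq q_{0} \leq B, \qquad \text{and} \qquad
4B_{p} \leq B \text{ for } p \leq q_{0}.
\end{equation}
We say that $\xi$ is \emph{$p$-close} if $Y(\xi) \neq 0$ and
$\delta_{p}(Y(\xi)) \leq H(\xi)/(4B_{p})$.

\begin{lemma}
\label{lem:close}
Every near-power is $p$-close for some prime $p \leq q_{0}$.
\end{lemma}

\begin{proof}
Let $q$ be as in the definition of a near-power. If $q \leq q_{0}$, we take $p=q$.
Otherwise \eqref{eq:delta2} and \eqref{eq:constants} give
$\delta_{2}(Y(\xi)) \leq (1/B+1/q_{0})H(\xi) \leq H(\xi)/(4B_{2})$, and we take
$p=2$.
\end{proof}

Fix a prime $p \leq q_{0}$ and put $m=3p$. Let $\cS$ be a finite set of pairwise
non-proportional $p$-close elements of $\lambda\Gamma$. We shall show that
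\begin{equation}
\label{eq:goal}
|\cS| \leq B_{p}^{2r+2}.
\end{equation}
Summing over $p \leq q_{0}$ then proves the proposition.

\subsection{Small elements}

Call $\xi \in \cS$ \emph{small} if $H(\xi)<4B_{p}\Delta$, and \emph{large}
otherwise. By Lemma~\ref{lem:cover}(b), there are at most $6(225B_{p})^{r}$ small
elements.

\subsection{Large elements in one dyadic range}

Let $Z \geq 4B_{p}\Delta$ and consider the $\xi \in \cS$ with $Z \leq H(\xi)<2Z$.
Lemma~\ref{lem:cover}(a) with $\tau=Z/(4B_{p})$ covers them by at most
$(33B_{p})^{r}$ subsets.

Put $L=Z/(2B_{p})$, so that $L \geq 2\Delta$. If $\xi$ lies in one of the subsets
and $\xi_{1}$ is its distinguished member, then $\delta_{p}(Y(\xi)) \leq L$ and,
by Lemma~\ref{lem:norm}(a), $H(\xi/\xi_{1}) \leq \tau+\Delta/2 \leq L$. If the
subset had $m$ or more members, Lemma~\ref{lem:gap} would give
$H(\xi_{1}) \leq Z/2$, which is false. So the range contains at most
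$m(33B_{p})^{r}$ elements of $\cS$.

\subsection{The number of dyadic ranges}

The group $\theta(\Gamma)$ has rank at most $r$ and at most six torsion elements.
So $\lambda\Gamma$ meets at most $6m^{r}$ cosets of $\bbQ^{\times}\Gamma^{m}$.

Among the large elements in one coset, let $\xi_{1}$ have the least value of $H$,
and let $\xi$ be any one of them. We apply Lemma~\ref{lem:upper} with
$L=\max \left( H(\xi_{1}),H(\xi)/(4B_{p}) \right)$. Since $H(\xi)>H(\xi)/4$, it
gives
\[
H(\xi_{1}) \leq H(\xi) \leq B_{p}H(\xi_{1}).
\]
Thus the large elements of the coset lie in at most $B_{p}$ dyadic ranges of the
kind just considered. Altogether,
\[
|\cS| \leq 6(225B_{p})^{r}+6mB_{p}(33mB_{p})^{r} \leq B_{p}^{2r+2}.
\]
This is \eqref{eq:goal}, so Proposition~\ref{prop:near} is proved.

\section{Proofs of the theorems}
\label{sect:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Replacing $q$ by one of its prime factors, we may assume that $q$ is prime. We
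shall obtain the bound $(sB^{3})^{r+3}$.

The product \eqref{eq:product} vanishes on at most $s$ classes. By
Proposition~\ref{prop:near}, the $\gamma$ for which some $\lambda_{j}\gamma$ is a
near-power lie in at most $sB^{2r+3}$ classes. We sort the remaining solutions
according to an index $j$ for which $H(\lambda_{j}\gamma)$ is largest. Since
\[
s+sB^{2r+3}+s(sB^{3})^{r+2} \leq (sB^{3})^{r+3},
\]
it suffices, by symmetry, to prove the following lemma. Its proof does not use
Theorem~\ref{thm:AAC}.

\begin{lemma}
\label{lem:descent}
Let $q$ be prime and put $H_{\gamma}=H(\lambda_{1}\gamma)$. Let
$\cS \subset \Gamma$ be a finite set of pairwise non-proportional elements.
Suppose that, for each $\gamma \in \cS$, the product \eqref{eq:product} is a
non-zero $q$-th power, $H(\lambda_{j}\gamma) \leq H_{\gamma}$ for all $j$, and
\begin{equation}
\label{eq:not-near}
\delta_{q}(Y(\lambda_{1}\gamma))>H_{\gamma}/B.
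\end{equation}
Then $|\cS| \leq (sB^{3})^{r+2}$.
\end{lemma}

\begin{proof}
Put $k=48sB$ and $T=kB$. By Lemma~\ref{lem:cover}(b), at most $6(57T)^{r}$
elements have $H_{\gamma}<T\Delta$. We set these aside until the final count.

The \emph{weight} of a set of primes will mean the sum of their logarithms. Let
$\cP_{\gamma}$ be the set of primes $\ell$ with
$q \nmid v_{\ell}(Y(\lambda_{1}\gamma))$. By \eqref{eq:not-near}, its weight
exceeds $H_{\gamma}/B$.

\vspace*{1.0mm}

(1) \emph{Locating the primes of $\cP_{\gamma}$.} Define positive integers
\[
M_{\gamma}=\prod_{j=1}^{s} |Y(\lambda_{j}\gamma)N(\lambda_{j}\gamma)|
\quad \text{and} \quad
R=2|d|\prod_{j=2}^{s} |Y(\lambda_{j}/\lambda_{1})N(\lambda_{j}/\lambda_{1})|.
\]
For every $\gamma \in \cS$, we have $H(\lambda_{j}/\lambda_{1}) \leq 2H_{\gamma}$
and $\Delta \leq H_{\gamma}$. Hence
\begin{equation}
\label{eq:MR}
\log M_{\gamma} \leq 3sH_{\gamma} \quad \text{and} \quad \log R \leq 6sH_{\gamma}.
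\end{equation}

The torsion subgroup of $\Gamma$ has at most two generators. So
$W=\Gamma/\Gamma^{q}$ is a vector space over $\bbF_{q}$ of dimension at most $r+2$.
For each prime $\ell \nmid R$, choose a prime $\mathfrak{l}$ of $K$ above $\ell$
and put $w_{\ell}=v_{\mathfrak{l}} \circ \sigma$. As $\ell$ is unramified,
$w_{\ell}$ is a homomorphism $\bbA^{\times} \to \bbZ$ extending $v_{\ell}$. Thus
\[
\phi_{\ell}(\gamma)=v_{\ell}(c)+\sum_{j=1}^{s} w_{\ell}(\lambda_{j}\gamma) \bmod q
\]
defines an affine function on $W$. We claim that, for $\gamma \in \cS$ and
$\ell \nmid R$,
\begin{equation}
\label{eq:chain}
\ell \in \cP_{\gamma} \quad \Longrightarrow \quad \phi_{\ell}(\gamma) \neq 0
\quad \Longrightarrow \quad \ell \mid M_{\gamma}.
\end{equation}

If $\ell \nmid N(\xi)$, then $w_{\ell}(\xi^{*})=0$, and so
$v_{\ell}(y(\xi))=w_{\ell}(\xi)+v_{\ell}(Y(\xi))$. Therefore, if $\ell$ divides
none of the $N(\lambda_{j}\gamma)$, the fact that \eqref{eq:product} is a $q$-th
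power gives
\begin{equation}
\label{eq:val}
\phi_{\ell}(\gamma)+\sum_{j=1}^{s} v_{\ell}(Y(\lambda_{j}\gamma)) \equiv 0 \pmod{q}.
\end{equation}
This proves the second implication in \eqref{eq:chain}. For the first, let
$\ell \in \cP_{\gamma}$, so that $\ell \mid Y(\lambda_{1}\gamma)$. Since
$\ell \nmid R$, Lemma~\ref{lem:rep}(b) shows that $\ell$ divides no
$N(\lambda_{j}\gamma)$, and no $Y(\lambda_{j}\gamma)$ with $j \geq 2$. So
\eqref{eq:val} applies and gives
$\phi_{\ell}(\gamma) \equiv -v_{\ell}(Y(\lambda_{1}\gamma)) \not\equiv 0$.

\vspace*{1.0mm}

(2) \emph{The number of dyadic ranges.} List $\cS$ in order of non-decreasing
$H_{\gamma}$. Mark the first element, and every element whose image in $W$ is
outside the affine span of the images of its predecessors. At most $r+3$ elements
are marked.

Given $\gamma \in \cS$, let $\gamma_{0}$ be the last marked element that does not
come after $\gamma$. An affine function that vanishes at all the marked elements
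up to $\gamma_{0}$ also vanishes at $\gamma$. So, by \eqref{eq:chain}, each
$\ell \in \cP_{\gamma}$ divides either $R$ or $M_{\gamma'}$ for one of these marked
elements $\gamma'$. By \eqref{eq:MR}, the weight of $\cP_{\gamma}$ is at most
$3s(r+5)H_{\gamma_{0}}$. Hence
\[
H_{\gamma_{0}} \leq H_{\gamma}<3sB(r+5)H_{\gamma_{0}}.
\]
It follows that the numbers $H_{\gamma}$ lie in at most
$3sB(r+3)(r+5) \leq 2^{r}T$ intervals $[Z,2Z)$ with $Z \geq T\Delta$.

\vspace*{1.0mm}

(3) \emph{One dyadic range.} Fix such a $Z$ and let $\cS'$ be the set of
$\gamma \in \cS$ with $Z \leq H_{\gamma}<2Z$. We may assume that $\cS'$ is not
empty. For an affine subspace $E$ of $W$, let $\cS_{E}$ be the set of elements of
$\cS'$ whose image lies in $E$. Choose $E$ so that $2^{-\dim E}|\cS_{E}|$ is as
large as possible. Then
\begin{equation}
\label{eq:flat}
|\cS'| \leq 2^{r+2}|\cS_{E}|,
\end{equation}
and $|\cS_{E'}| \leq |\cS_{E}|/2$ for every proper affine subspace $E'$ of $E$.

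Consider the primes $\ell \nmid R$ for which $\phi_{\ell}$ does not vanish
identically on $E$. Each such $\phi_{\ell}$ is non-zero on at least half of
$\cS_{E}$. So $\ell \mid M_{\gamma}$ for at least half of the
$\gamma \in \cS_{E}$, by \eqref{eq:chain}. Averaging $\log M_{\gamma} \leq 6sZ$
over $\cS_{E}$, we see that these primes have total weight at most $12sZ$.
Together with the prime divisors of $R$, they form a set $\cP$ of weight at most
$24sZ$. By \eqref{eq:chain}, $\cP_{\gamma} \subseteq \cP$ for every
$\gamma \in \cS_{E}$.

Now apply Lemma~\ref{lem:cover}(a) to $\lambda_{1}\cS_{E}$ with $\tau=Z/(4T)$. It
covers $\cS_{E}$ by at most $(33T)^{r}$ subsets. Let $\gamma \neq \gamma'$ lie in
the same subset. By Lemma~\ref{lem:rep}(b), every prime in
$\cP_{\gamma} \cap \cP_{\gamma'}$ divides the non-zero integer
$Y(\gamma'/\gamma)$. So this intersection has weight at most
\[
H(\gamma'/\gamma) \leq 2\tau+\Delta/2 \leq Z/T.
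\]
If one subset contained $k$ distinct elements, then the union of their sets
$\cP_{\gamma}$ would have weight greater than
\[
\frac{kZ}{B}-\frac{k^{2}}{2} \cdot \frac{Z}{T}=48sZ-24sZ=24sZ.
\]
This is impossible, since the union lies in $\cP$. With \eqref{eq:flat}, we obtain
\[
|\cS'| \leq 2^{r+2}k(33T)^{r} \leq 4T(66T)^{r}.
\]

Combining (2) and (3), and restoring the elements set aside, we find that
\[
|\cS| \leq 6(57T)^{r}+4T^{2}(132T)^{r} \leq (132T)^{r+2} \leq (sB^{3})^{r+2}.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed-q}}
\label{subsect:fixed-q}

Write $P^{2}-4Q=f^{2}d$ with $f$ a positive rational number and $d$ a squarefree
integer. In $\bbA$, put
\[
\omega=\frac{P+f\sqrt{d}}{2}, \quad
\lambda=\frac{2u_{1}-Pu_{0}}{f}+u_{0}\sqrt{d} \quad \text{and} \quad
\xi_{n}=\lambda\omega^{n}.
\]
Then $\omega^{2}=P\omega-Q$, $y(\xi_{0})=u_{0}$ and $y(\xi_{1})=u_{1}$. So
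$y(\xi_{n})=u_{n}$ for all $n$. From $\xi_{n+1}=\omega\xi_{n}$, we then get
\begin{equation}
\label{eq:xi-n}
f\xi_{n}=(2u_{n+1}-Pu_{n})+fu_{n}\sqrt{d}.
\end{equation}
We have $\lambda \in \bbA^{\times}$ because $c_{1}c_{2} \neq 0$. The powers of
$\omega$ are pairwise non-proportional because
$\theta(\omega)=(\omega_{1}/\omega_{2})^{\pm 1}$ is not a root of unity. The bound
just proved, with $r=s=1$ and $\Gamma$ generated by $\omega$, shows that there are
at most $B^{12} \leq C$ values of $n$.

\subsection{Proof of Theorem~\ref{thm:all-q}}

We keep the notation of Subsection~\ref{subsect:fixed-q}. Here $f$ is an integer.
Since $\gcd(P,Q)=1$, the algebraic integers $\omega_{1}$ and $\omega_{2}$ are
coprime, so
\[
\mu:=\|\omega\|=\log\max(|\omega_{1}|,|\omega_{2}|).
\]
By Lemma~\ref{lem:norm}(b), $\log 8 \leq \Delta \leq 14\mu$. Both $|P|$ and
$f\sqrt{|d|}$ are at most $2e^{\mu}$, and $|Q| \leq e^{2\mu}$. Hence
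$\log|2fQ| \leq \log 4+3\mu \leq 13\mu$.

Let $n \geq 0$ and let $g_{n}$ be the greatest common divisor of the two
coordinates in \eqref{eq:xi-n}. Then
\begin{equation}
\label{eq:gn}
g_{n}Y(\xi_{n})=fu_{n} \quad \text{and} \quad g_{n} \mid 2f\gcd(u_{n},u_{n+1}).
\end{equation}
A prime dividing $u_{n}$ and $u_{n+1}$ must divide $Q$. Otherwise, running the
recurrence backwards, it would divide $u_{0}$ and $u_{1}$. So $u_{n}$ and
$Y(\xi_{n})$ have the same valuation at each prime not dividing $2fQ$. If
$u_{n} \neq 0$, it follows that
\begin{equation}
\label{eq:compare}
\delta_{q}(Y(\xi_{n})) \leq \delta_{q}(u_{n})+13\mu \quad \text{for every prime } q.
\end{equation}

(a) and (b) We have
$|n-n'|\mu=\|\xi_{n}/\xi_{n'}\| \leq H(\xi_{n})+H(\xi_{n'})$. So at most $52B+1$
indices satisfy $H(\xi_{n}) \leq 26B\mu$. These include any index with $u_{n}=0$.
By Proposition~\ref{prop:near}, $\xi_{n}$ is a near-power for at most $B^{5}$
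indices. For every other $n \geq 0$, \eqref{eq:compare} gives
\[
\delta_{q}(u_{n})>\frac{H(\xi_{n})}{2B}>0 \quad \text{for every prime } q.
\]
This proves (a). For these $n$, \eqref{eq:gn} gives
$|u_{n}|/\gcd(u_{n},u_{n+1}) \leq 2|Y(\xi_{n})| \leq e^{2H(\xi_{n})}$. Taking $q=2$
proves (b).

(c) Let $|u_{n}|$ be a perfect power. We claim that
\begin{equation}
\label{eq:Hn}
H(\xi_{n}) \leq B^{2}(H(\lambda)+\mu).
\end{equation}
We may assume that $H(\xi_{n})>26B\mu$. Then $\xi_{n}$ is a near-power by
\eqref{eq:compare}. So it is $p$-close for some $p \leq q_{0}$, by
Lemma~\ref{lem:close}.

Write $n=3pk+j$ with $0 \leq j<3p$, so that $\xi_{n}=\xi_{j}(\omega^{k})^{3p}$.
Since $H(\omega) \leq \mu+\Delta/2 \leq 8\mu$, both $H(\xi_{j})$ and $\Delta$ are
at most $L_{0}=H(\lambda)+24p\mu$. Lemma~\ref{lem:upper} with
$L=\max(L_{0},H(\xi_{n})/(4B_{p}))$ gives $H(\xi_{n}) \leq B_{p}L_{0}$, and
\eqref{eq:Hn} follows.

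Finally, put $A=\max(|u_{0}|,|u_{1}|)$. By \eqref{eq:xi-n} with $n=0$, we have
$H(\lambda) \leq \log(6e^{\mu}A) \leq \log A+15\mu$. Therefore
\[
n\mu=\|\xi_{n}/\lambda\| \leq H(\xi_{n})+H(\lambda) \leq 2B^{2}(\log A+16\mu),
\]
which implies (c).

\subsection{Proof of Corollary~\ref{cor:split}}

Take $d=1$ and identify $\bbA$ with $\bbQ \times \bbQ$ by sending $x+y\sqrt{d}$ to
$(x+y,x-y)$. The element $(v,w)$ then has $y=(v-w)/2$, and its class is
determined by $v/w$.

For (a), apply Theorem~\ref{thm:main} with $s=1$ and $\lambda_{1}=(2a,-2b)$. For
(c), apply it to the elements $\gamma=(v,1)$, with $\lambda_{j}=(2,2a_{j})$, where
the $a_{j}$ are the roots of $f$ and $c$ is its leading coefficient.

In (b), the element $\xi=(2av,-2bw)$ has $x(\xi)=av-bw$ and $y(\xi)=av+bw$. These
integers have greatest common divisor $1$ or $2$. So either $Y(\xi)=0$, or
$\delta_{q}(Y(\xi)) \leq \log 2<\Delta$ for some prime $q$. Hence either
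$H(\xi) \leq B\Delta$, or $\xi$ is a near-power. By Lemma~\ref{lem:cover}(b) and
Proposition~\ref{prop:near}, there are at most $6(57B)^{r}+B^{2r+3} \leq C^{r+3}$
classes.

\section{Examples}
\label{sect:egs}

\subsection{Examples for Theorem~\ref{thm:fixed-q}}

The sequence $u_{n}=n$ satisfies a binary recurrence and contains every square, so
non-degeneracy is needed. The sequence $u_{n}=2^{n}-7$ is a square for
$n=3,4,5,7$ and $15$. So the value four in Conjecture~\ref{conj:V} cannot hold for
all non-degenerate sequences.

\subsection{Examples for Theorem~\ref{thm:all-q}}

Neither coprimality condition can be dropped from part~(a). Put $z_{n}=2^{n+1}-1$,
fix $k \geq 1$ and choose distinct primes $q_{1},\ldots,q_{k}$ greater than $k$.
The Chinese Remainder Theorem, applied to the exponent of each prime dividing
$z_{1}\cdots z_{k}$, gives positive integers $a$ and $b$ such that $az_{n}$ and
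$b^{n}z_{n}$ are $q_{n}$-th powers for $1 \leq n \leq k$. The sequence $(az_{n})$
has $(P,Q)=(3,2)$, and the sequence $(b^{n}z_{n})$ has $u_{0}=1$. Each contains at
least $k$ perfect powers.

\subsection{Examples for Theorem~\ref{thm:main}}

The bound cannot be polynomial in $r$. For every large $k$, Erd\H{o}s, Stewart and
Tijdeman \cite{EST} found a set $S$ of $k$ primes for which $v+w=1$ has more than
$\exp \left( (k/\log k)^{1/2} \right)$ solutions in $S$-units. These solutions have
distinct ratios, lie in a group of rank $2k$, and are counted in
Corollary~\ref{cor:split}(a) for every $q$.

\subsection{Examples for Lemma~\ref{lem:gap}}

There is no gap principle of this kind for only three squares. The conic
$a^{2}+c^{2}=34b^{2}$ contains $(a,b,c)=(3,1,5)$, so it has infinitely many
primitive integer points. Each gives a sequence with $u_{n+1}=34u_{n}-u_{n-1}$
that begins $a^{2},b^{2},c^{2}$. This is the recurrence in Conjecture~\ref{conj:V}
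for $\varepsilon=3+2\sqrt{2}$. Here the three indices stay fixed, while the heights
are unbounded.

\end{document}
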